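\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of existence and concentration of solutions for a fractional elliptic equation in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Alves and Miyagaki: for small $\epsilon>0$, the subcritical equation
$$
\epsilon^{2s}(-\Delta)^s u+V(z)u=f(u)\quad\mbox{in }\R^N
$$
has a positive solution whose maximum points approach the bottom of a well of $V$. One energy comparison and one convolution inequality locate the solution of the penalized problem. We need neither a solution of the limit equation nor a compactness argument as $\epsilon\to0$.
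\end{abstract}

\section{Introduction}

Let $s\in(0,1)$, $N>2s$, and let $V$ and $f$ be continuous. The search for standing waves $\Psi(z,t)=e^{-i\omega t/\epsilon}u(z)$ of the fractional Schr\"odinger equation
$$
i\epsilon\,\partial_t\Psi=\epsilon^{2s}(-\Delta)^s\Psi+(V(z)+\omega)\Psi-f(|\Psi|)\frac{\Psi}{|\Psi|}
$$
leads to the problem
$$
\left\{
\begin{array}{l}
\epsilon^{2s}(-\Delta)^su+V(z)u=f(u)\quad\mbox{in }\R^N,\\
u\in H^s(\R^N),\quad u>0,
\end{array}
\right.
\eqno{(P_\epsilon)}
$$
whose solutions are understood in the weak sense. We write $\gamma=\inf_{\R^N}V$.

For $s=1$ and small $\epsilon$, Rabinowitz \cite{R} solved $(P_\epsilon)$ under the hypothesis
$$
\liminf_{|z|\to\infty}V(z)>\gamma>0, \eqno{(V_0)}
$$
and Wang \cite{W} showed that the ground states concentrate where $V$ is least. The penalization method of del Pino and Felmer \cite{DF} requires only a bounded open set $\Lambda$ with
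$$
0<\gamma\le V_0:=\inf_{\Lambda}V<\min_{\partial\Lambda}V. \eqno{(V_1)}
$$

For $s\in(0,1)$, D\'avila, del Pino and Wei \cite{DDW} built concentrating solutions by a Lyapunov--Schmidt reduction, and variational results under $(V_0)$ are in \cite{FMV,FS}. Alves and Miyagaki \cite{AM} carried out the penalization method through the Caffarelli--Silvestre extension. Later, Ambrosio \cite{A1,A2} and An, Peng and Xie \cite{APX} worked directly in $H^s(\R^N)$, and treated multiplicity, more general nonlinearities and decaying potentials. All these papers locate the solution by comparing it with solutions of a limit equation with constant potential.

The hypotheses of \cite{AM} on the nonlinearity are the following, where $F(t)=\int_0^tf(\tau)\,d\tau$ and $2^*_s=2N/(N-2s)$.

\medskip
\noindent $(f_1)$\quad $f(t)/t\to0$ as $t\to0$.

\smallskip
\noindent $(f_2)$\quad $\limsup_{|t|\to\infty}|f(t)|/|t|^{q-1}<\infty$ for some $q\in(2,2^*_s)$.

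\smallskip
\noindent $(f_3)$\quad For some $\theta>2$, we have $\theta F(t)\le f(t)t$ whenever $t>0$.

\smallskip
\noindent $(f_4)$\quad $t\mapsto f(t)/t$ is increasing on $(0,\infty)$.

\medskip
Our purpose is to give a simpler proof of their main result.

\begin{thm}\label{main}
Let $f$ satisfy $(f_1)$--$(f_4)$, and let $V\in L^\infty(\R^N)$ satisfy $(V_1)$ with $\gamma=V_0$. For every sufficiently small $\epsilon>0$, problem $(P_\epsilon)$ has a positive solution $u_\epsilon$, which is continuous and vanishes at infinity. Every global maximum point $x_\epsilon$ of $u_\epsilon$ lies in $\Lambda$, and
$$
\lim_{\epsilon\to0}V(x_\epsilon)=V_0 .
$$
\end{thm}

The statement in \cite[Theorem 1.1]{AM} also lists $(V_0)$, but we use no condition at infinity. A few more lines remove the restriction $\gamma=V_0$ as well; see Remark \ref{local}.

The difficulty is to show that the solution $v_\epsilon$ of the penalized problem is uniformly small away from the minimum points of $V$. In \cite{AM} this takes a ground state of the limit equation, Lions' vanishing lemma, Ekeland's principle, the strong convergence of translates of $v_\epsilon$, the location of their centers, Moser iteration and a uniform decay lemma. We replace these steps by two inequalities,
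$$
\int_{\R^N}(V(\epsilon x)-V_0)\,v_\epsilon^2\,dx\le o(1)
\qquad\mbox{and}\qquad
v_\epsilon\le C\,\K*(\chi_{\Lambda/\epsilon}\,v_\epsilon),
$$
where $\K$ is a fixed integrable kernel. The first says that $v_\epsilon$ has little mass where $V$ stays above $V_0$. The second turns this into a pointwise bound, which removes the penalization and locates the maximum points at once. The argument does not identify a limit profile, and the theorem does not call for one.

The ingredients have clear precedents. The penalization comes from \cite{DF}, with the truncation written as in \cite{JT,A2}. The comparison of energies along a ray appears in the proof of \cite[Lemma 2.5]{AM}, where it produces a minimizing sequence; we keep the potential term that is discarded there. Using that term to locate mass is familiar for minimizers, see for instance \cite{GS}. The Bessel kernel and $L^p$ bootstraps are standard tools for this equation \cite{FQT,FLS}, and the splitting of a convolution into a tail and a H\"older term is used in \cite[Lemma 2.6]{AM}. Our contribution is the observation that the two inequalities above suffice, so that the whole limit analysis can be omitted.

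We now list the standard facts that we use. The operator $(-\Delta)^s$ has Fourier symbol $|\xi|^{2s}$, and $H^s(\R^N)$ consists of the $u\in L^2(\R^N)$ with $(-\Delta)^{s/2}u\in L^2(\R^N)$. By \cite{DPV}, for a constant $c_{N,s}>0$,
\begin{equation}\label{form}
\int_{\R^N}(-\Delta)^{s/2}u\,(-\Delta)^{s/2}v\,dx
=c_{N,s}\int_{\R^{2N}}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy .
\end{equation}
Moreover, $H^s(\R^N)$ embeds continuously in $L^r(\R^N)$ for $2\le r\le2^*_s$, and compactly in $L^r_{loc}(\R^N)$ for $2\le r<2^*_s$.

We use the Mountain Pass Theorem \cite{AR} in this form. Let $I$ be a $C^1$ functional on a Hilbert space which satisfies the Palais--Smale condition. Suppose that $I(0)=0$, that $\inf_{\|v\|=\rho}I(v)>0$, and that $I(e)<0$ for some $e$ with $\|e\|>\rho$. Then $I$ has a critical point $v$ with $0<I(v)\le\max_{0\le t\le1}I(te)$.

For $\lambda>0$, let $\K_\lambda$ be the Bessel kernel, that is, the convolution kernel of the multiplier $(|\xi|^{2s}+\lambda)^{-1}$. It has the following properties.

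\medskip
\noindent $(K_1)$\quad $\K_\lambda>0$, and $\K_\lambda\in L^\sigma(\R^N)$ for $1\le\sigma<N/(N-2s)$.

\smallskip
\noindent $(K_2)$\quad If $u\in H^s(\R^N)$ and $(-\Delta)^su+\lambda u=h\in L^1(\R^N)+L^2(\R^N)$, then $u=\K_\lambda*h$.

\medskip
\noindent For $(K_1)$, see \cite[Appendix C]{FLS}. It follows from $\K_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt$, since the fractional heat kernel $P_t$ is a positive probability density bounded by $Ct^{-N/(2s)}$. For $(K_2)$, take Fourier transforms.

Finally, $u$ solves the equation in $(P_\epsilon)$ exactly when $v(x)=u(\epsilon x)$ solves
$$
(-\Delta)^sv+V(\epsilon x)v=f(v)\quad\mbox{in }\R^N. \eqno{(P_\epsilon)'}
$$

\noindent\textbf{Notation.}
\begin{itemize}
\item $|\cdot|_r$ is the norm of $L^r(\R^N)$, and $\chi_A$ is the characteristic function of $A$. Integrals without a domain are over $\R^N$.
\item $C$ stands for positive constants that do not depend on $\epsilon$.
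\item $p=N/s$ and $p'=N/(N-s)$. These exponents are conjugate, $p>2$, and $\K_\lambda\in L^{p'}(\R^N)$.
\end{itemize}

\section{The penalization method}

The equality $\gamma=V_0$ is not used in this section. By $(V_1)$,
$$
M=\{z\in\overline\Lambda:V(z)=V_0\}
$$
is a nonempty compact subset of $\Lambda$. After a translation, $0\in M$.

Only the values of $f$ on $(0,\infty)$ matter, so we put $f(t)=0$ for $t\le0$. By $(f_1)$ and $(f_4)$, we have $f\ge0$ and $f\not\equiv0$. By $(f_3)$, $F(t)/t^\theta$ is nondecreasing for $t>0$, hence $F(t)/t^2\to\infty$ as $t\to\infty$. Using $(f_1)$, fix $a>0$ such that $f(t)\le\frac\gamma2t$ on $[0,a]$. For $\epsilon\ge0$, set $\Lambda_\epsilon=\{x:\epsilon x\in\Lambda\}$ and
$$
g_\epsilon(x,t)=
\left\{
\begin{array}{ll}
f(t),& x\in\Lambda_\epsilon,\\[1mm]
\min\{f(t),\frac\gamma2|t|\},& x\notin\Lambda_\epsilon,
\end{array}
\right.
\qquad
G_\epsilon(x,t)=\int_0^tg_\epsilon(x,\tau)\,d\tau .
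$$
The choice of $a$, together with $(f_2)$ and $(f_4)$, gives:

\medskip
\noindent $(g_1)$\quad $0\le g_\epsilon(x,t)\le f(t)$, and $g_\epsilon(x,t)=f(t)$ if $x\in\Lambda_\epsilon$ or $t\le a$;

\smallskip
\noindent $(g_2)$\quad $g_\epsilon(x,t)\le\frac\gamma2|t|+C\chi_{\Lambda_\epsilon}(x)|t|^{q-1}$;

\smallskip
\noindent $(g_3)$\quad $t\mapsto g_\epsilon(x,t)/t$ is nondecreasing on $(0,\infty)$.

\medskip
\noindent The weak solutions of the auxiliary problem
$$
(-\Delta)^sv+V(\epsilon x)v=g_\epsilon(x,v),\qquad v\in H^s(\R^N), \eqno{(AP)}
$$
are the critical points of the $C^1$ functional
$$
E_\epsilon(v)=\frac12\|v\|_\epsilon^2-\int G_\epsilon(x,v)\,dx,
\qquad
\|v\|_\epsilon^2=\int\big(|(-\Delta)^{s/2}v|^2+V(\epsilon x)v^2\big)\,dx .
$$
The norms $\|\cdot\|_\epsilon$ are equivalent to the norm of $H^s(\R^N)$, uniformly in $\epsilon\ge0$, and $\gamma|v|_2^2\le\|v\|_\epsilon^2$. We denote their inner products by $\langle\cdot,\cdot\rangle_\epsilon$. Note that $\Lambda_0=\R^N$, so $E_0$ has constant potential $V_0$ and nonlinearity $f$.

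\begin{lem}\label{geometry}
There is $\rho>0$ such that, for all $\epsilon\ge0$ and $v\in H^s(\R^N)$:

\smallskip
\noindent i)\quad $E_\epsilon(v)\ge\frac18\|v\|_\epsilon^2$ if $\|v\|_\epsilon\le\rho$;

\smallskip
\noindent ii)\quad $E_0(tv)\to-\infty$ as $t\to\infty$, if $v\ge0$ and $v\neq0$;

\smallskip
\noindent iii)\quad $E_\epsilon(v)-\frac1\theta E_\epsilon'(v)v\ge\frac12\left(\frac12-\frac1\theta\right)\|v\|_\epsilon^2$.
\end{lem}

\begin{proof}
By $(g_2)$ and the Sobolev embedding, $E_\epsilon(v)\ge\frac14\|v\|_\epsilon^2-C\|v\|_\epsilon^q$, which gives i). By Fatou's lemma, $t^{-2}\int F(tv)\,dx\to\infty$, which gives ii). In $\Lambda_\epsilon$ we have $G_\epsilon-\frac1\theta g_\epsilon t\le0$ by $(f_3)$. Outside $\Lambda_\epsilon$, $(g_3)$ yields $G_\epsilon\le\frac12g_\epsilon t$, so $G_\epsilon-\frac1\theta g_\epsilon t\le(\frac12-\frac1\theta)\frac\gamma2t^2$. Integrating, we get iii).
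\end{proof}

\begin{lem}\label{PS}
For each $\epsilon>0$, $E_\epsilon$ satisfies the Palais--Smale condition.
\end{lem}

\begin{proof}
Let $E_\epsilon(v_n)$ be bounded and $E_\epsilon'(v_n)\to0$. By Lemma \ref{geometry} iii), $(v_n)$ is bounded. Along a subsequence, for some $v$, the functions $w_n=v_n-v$ tend to $0$ weakly in $H^s(\R^N)$ and strongly in $L^q_{loc}(\R^N)$. Being bounded in $L^2$ and tending to $0$ in $L^2_{loc}$, $|w_n|$ tends to $0$ weakly in $L^2$, so $\int|v||w_n|\,dx\to0$. Since $\Lambda_\epsilon$ is bounded, $(g_2)$ gives
\begin{align*}
\|w_n\|_\epsilon^2&=\langle v_n,w_n\rangle_\epsilon+o_n(1)=\int g_\epsilon(x,v_n)w_n\,dx+o_n(1)\\
&\le\frac\gamma2\int(|w_n|+|v|)|w_n|\,dx+C|v_n|_q^{q-1}|\chi_{\Lambda_\epsilon}w_n|_q+o_n(1)
\le\frac12\|w_n\|_\epsilon^2+o_n(1).
\end{align*}
Hence $w_n\to0$ in $H^s(\R^N)$.
\end{proof}

For $\epsilon\ge0$, define
$$
c_\epsilon=\inf\Big\{\max_{0\le t\le1}E_\epsilon(te):\ e\in H^s(\R^N),\ E_\epsilon(e)<0\Big\}.
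$$
Lemma \ref{geometry} i) and ii) show that $0<c_0<\infty$. We never need this infimum to be attained.

\begin{thm}\label{existence}
For all small $\epsilon>0$, problem $(AP)$ has a solution $v_\epsilon\ge0$, $v_\epsilon\ne0$, such that
\begin{equation}\label{level}
E_\epsilon(v_\epsilon)\le c_0+o(1)\quad\mbox{as }\epsilon\to0,\qquad\mbox{and}\qquad\|v_\epsilon\|_\epsilon\le C .
\end{equation}
\end{thm}

\begin{proof}
Let $E_0(e)<0$. Since $0\in\Lambda$ and $V(0)=V_0$, $(g_1)$ and dominated convergence give
$$
\max_{0\le t\le1}|E_\epsilon(te)-E_0(te)|
\le\frac12\int|V(\epsilon x)-V_0|\,e^2\,dx+\int_{\R^N\setminus\Lambda_\epsilon}F(e)\,dx\to0 .
$$
In particular $E_\epsilon(e)<0$ for small $\epsilon$. As $e$ is arbitrary, $\limsup_{\epsilon\to0}c_\epsilon\le c_0$.

For small $\epsilon$, choose $e_\epsilon$ with $E_\epsilon(e_\epsilon)<0$ and $\max_{0\le t\le1}E_\epsilon(te_\epsilon)\le c_\epsilon+\epsilon$. By Lemma \ref{geometry} i) we have $\|e_\epsilon\|_\epsilon>\rho$, and the Mountain Pass Theorem provides a critical point $v_\epsilon$ with $0<E_\epsilon(v_\epsilon)\le c_\epsilon+\epsilon$. Lemma \ref{geometry} iii) bounds its norm. Finally, $v_\epsilon^-=\min\{v_\epsilon,0\}$ vanishes, because by \eqref{form}
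\[
\|v_\epsilon^-\|_\epsilon^2\le\langle v_\epsilon,v_\epsilon^-\rangle_\epsilon=\int g_\epsilon(x,v_\epsilon)v_\epsilon^-\,dx=0 . \qedhere
\]
\end{proof}

The next two lemmas contain the two inequalities announced in the introduction.

\begin{lem}\label{gap}
We have $\displaystyle\limsup_{\epsilon\to0}\int(V(\epsilon x)-V_0)\,v_\epsilon^2\,dx\le0$.
\end{lem}

\begin{proof}
Since $E_\epsilon'(v_\epsilon)v_\epsilon=0$, for $t>0$ we have
$$
\frac{d}{dt}E_\epsilon(tv_\epsilon)
=t\int_{\{v_\epsilon>0\}}\Big(\frac{g_\epsilon(x,v_\epsilon)}{v_\epsilon}-\frac{g_\epsilon(x,tv_\epsilon)}{tv_\epsilon}\Big)v_\epsilon^2\,dx .
$$
By $(g_3)$, $E_\epsilon(tv_\epsilon)$ is therefore largest at $t=1$.

By Lemma \ref{geometry} ii) and the definition of $c_0$, there is $t_\epsilon>0$ with $E_0(t_\epsilon v_\epsilon)\ge c_0$. Then $c_0\le\frac12t_\epsilon^2\|v_\epsilon\|_0^2\le Ct_\epsilon^2$, so $t_\epsilon$ is bounded away from $0$. Since $G_\epsilon\le F$, \eqref{level} gives
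\[
\frac{t_\epsilon^2}2\int(V(\epsilon x)-V_0)\,v_\epsilon^2\,dx
\le E_\epsilon(t_\epsilon v_\epsilon)-E_0(t_\epsilon v_\epsilon)
\le E_\epsilon(v_\epsilon)-c_0\le o(1). \qedhere
\]
\end{proof}

\begin{lem}\label{kernel}
The function $v_\epsilon$ is positive, is continuous and vanishes at infinity. Moreover, $a<|v_\epsilon|_\infty\le C$ and, with $\K=\K_{\gamma/2}$,
\begin{equation}\label{pointwise}
v_\epsilon(x)\le C\int_{\Lambda_\epsilon}\K(x-y)\,v_\epsilon(y)\,dy\qquad\mbox{for all }x\in\R^N .
\end{equation}
\end{lem}

\begin{proof}
For $\lambda>0$, let $h_\lambda=g_\epsilon(x,v_\epsilon)+(\lambda-V(\epsilon x))v_\epsilon$. By $(g_2)$, $h_\lambda\in L^1+L^2$, so $(AP)$ and $(K_2)$ give $v_\epsilon=\K_\lambda*h_\lambda$. We use this for two values of $\lambda$.

First take $\lambda=\gamma/2$. By $(g_2)$ and $V\ge\gamma$, we have $h_\lambda\le C\chi_{\Lambda_\epsilon}v_\epsilon^{q-1}$, hence
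\begin{equation}\label{nonlinear}
0\le v_\epsilon\le C\,\K*(\chi_{\Lambda_\epsilon}v_\epsilon^{q-2}\,v_\epsilon)\qquad\mbox{a.e. in }\R^N .
\end{equation}
Fix a positive integer $m$ with $q+1/m<2^*_s$, and define
$$
\frac1\sigma=1-\frac{q-2+1/m}{2^*_s},\qquad\frac1{r_j}=\frac{1-j/m}{2^*_s}\quad(0\le j\le m).
$$
Then $1<\sigma<N/(N-2s)$ and $1+\frac1{r_{j+1}}=\frac1\sigma+\frac{q-2}{2^*_s}+\frac1{r_j}$. Applying the inequalities of Young and H\"older to \eqref{nonlinear}, we get
$$
|v_\epsilon|_{r_{j+1}}\le C\,|\K|_\sigma\,|v_\epsilon|_{2^*_s}^{q-2}\,|v_\epsilon|_{r_j}\qquad(0\le j<m).
$$
Here $r_0=2^*_s$, $r_m=\infty$, and $|v_\epsilon|_{2^*_s}\le C$ by \eqref{level}. Thus $|v_\epsilon|_\infty\le C$.

Next take $\lambda=1+|V|_\infty$. Now $v_\epsilon\le h_\lambda\le Cv_\epsilon$, so $h_\lambda\in L^2\cap L^\infty\subset L^p$, and $\K_\lambda*h_\lambda$ is positive everywhere. As a convolution of an $L^{p'}$ function with an $L^p$ function, it is continuous and vanishes at infinity. We identify $v_\epsilon$ with this representative. Inequality \eqref{pointwise} follows from \eqref{nonlinear} and $|v_\epsilon|_\infty\le C$. It holds at every point because both sides are continuous.

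Finally, if $v_\epsilon\le a$ everywhere, then $\|v_\epsilon\|_\epsilon^2=\int f(v_\epsilon)v_\epsilon\,dx\le\frac\gamma2|v_\epsilon|_2^2\le\frac12\|v_\epsilon\|_\epsilon^2$, which contradicts $v_\epsilon\ne0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $\delta>0$ with $2\delta<\dist(M,\R^N\setminus\Lambda)$, and let
$$
A_\epsilon=\{y\in\Lambda_\epsilon:\ \dist(\epsilon y,M)\ge\delta\}.
$$
On the compact set $\{z\in\overline\Lambda:\dist(z,M)\ge\delta\}$ we have $V-V_0\ge\mu$ for some $\mu>0$. Since $V\ge V_0$ in $\R^N$, Lemma \ref{gap} gives
\begin{equation}\label{mass}
\mu\int_{A_\epsilon}v_\epsilon^2\,dx\le\int(V(\epsilon x)-V_0)\,v_\epsilon^2\,dx\le o(1).
\end{equation}
As $|v_\epsilon|_\infty\le C$ and $p>2$, it follows that $|\chi_{A_\epsilon}v_\epsilon|_p\to0$.

Suppose that $\dist(\epsilon x,M)\ge2\delta$. Every $y\in\Lambda_\epsilon\setminus A_\epsilon$ then satisfies $|x-y|\ge\delta/\epsilon$. Splitting the integral in \eqref{pointwise} between $A_\epsilon$ and $\Lambda_\epsilon\setminus A_\epsilon$, we obtain
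$$
v_\epsilon(x)\le C\,|\K|_{p'}\,|\chi_{A_\epsilon}v_\epsilon|_p+C\,|v_\epsilon|_\infty\int_{|y|\ge\delta/\epsilon}\K(y)\,dy .
$$
The right-hand side does not depend on $x$, and it tends to $0$ with $\epsilon$ because $\K\in L^1\cap L^{p'}$. Hence, for all small $\epsilon$, the function $u_\epsilon(z)=v_\epsilon(z/\epsilon)$ satisfies
\begin{equation}\label{location}
\{z:u_\epsilon(z)>a\}\subset\{z:\dist(z,M)<2\delta\}\subset\Lambda .
\end{equation}

By \eqref{location} and $(g_1)$, we have $g_\epsilon(x,v_\epsilon)=f(v_\epsilon)$ in $\R^N$. So $v_\epsilon$ solves $(P_\epsilon)'$, and by Lemma \ref{kernel}, $u_\epsilon$ is a positive continuous solution of $(P_\epsilon)$ which vanishes at infinity. By the same lemma its maximum exceeds $a$. Thus \eqref{location} shows that every global maximum point $x_\epsilon$ lies in $\Lambda$ and satisfies $\dist(x_\epsilon,M)<2\delta$. The functions $u_\epsilon$ do not depend on $\delta$, which can be taken arbitrarily small. Therefore $\dist(x_\epsilon,M)\to0$, and $V(x_\epsilon)\to V_0$ by the continuity of $V$. \qed

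\begin{rem}\label{local}
Theorem \ref{main} also holds when $\gamma<V_0$, that is, under the full condition $(V_1)$ of del Pino and Felmer. The equality $\gamma=V_0$ entered only in \eqref{mass}, so it is enough to replace that line.

Let $\Omega=\{z:V(z)<V_0\}$. By $(V_1)$, $\overline\Omega$ meets neither $\Lambda$ nor $\partial\Lambda$, so $d=\dist(\Omega,\Lambda)>0$. For $x\in\Omega/\epsilon$, only points $y$ with $|x-y|\ge d/\epsilon$ contribute to \eqref{pointwise}. Young's inequality then gives
$$
|\chi_{\Omega/\epsilon}\,v_\epsilon|_2\le C\,|v_\epsilon|_2\int_{|y|\ge d/\epsilon}\K(y)\,dy\to0 .
$$
Together with Lemma \ref{gap}, this yields
$$
\mu\int_{A_\epsilon}v_\epsilon^2\,dx\le\int(V(\epsilon x)-V_0)\,v_\epsilon^2\,dx+V_0\int_{\Omega/\epsilon}v_\epsilon^2\,dx\le o(1),
$$
and the rest of the proof is unchanged.
\end{rem}

\end{document}
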